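\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Forb}{\mathrm{Forb}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{On the number of edges of typical $H$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textit{Tur\'an number} $\ex(n,H)$ is the largest size of an $H$-free graph on $n$ vertices. Balogh, Bollob\'as and Simonovits conjectured that if a bipartite graph $H$ contains a cycle, then almost all $H$-free graphs on $n$ vertices have between $c\cdot\ex(n,H)$ and $(1-c)\ex(n,H)$ edges, for some $c=c(H)>0$. We prove this for every such $H$ whose Tur\'an number has the order of a power of $n$. For an arbitrary even cycle we prove it along a set of $n$ of positive lower logarithmic density. We also answer a question of Babai, Simonovits and Spencer from 1990: with high probability, the largest $C_4$-free subgraph of $G(n,1/2)$ has $(1/4+o(1))n^{3/2}$ edges.

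The proofs use certificates of Kleitman--Winston type to partition the $H$-free graphs into classes, within each of which every edge lies in a bounded number of forbidden configurations. The same partition shows that if a hypergraph has edges of bounded size, independence number $N$ and $2^{O(N)}$ independent sets, then almost all of its independent sets have at most $(1-\Omega(1))N$ vertices.
\end{abstract}

\section{Introduction}
For a graph $H$, let $\Forb(n,H)$ be the family of graphs on $[n]$ with no subgraph isomorphic to $H$. The largest number of edges of a member of this family is the \textit{Tur\'an number} $\ex(n,H)$. The subgraphs of one extremal graph already give
\begin{equation}\label{trivial}
|\Forb(n,H)|\geq 2^{\ex(n,H)},
\end{equation}
and almost all of these subgraphs have about $\frac12\ex(n,H)$ edges.

When $H$ is not bipartite, this example is representative. Erd\H{o}s, Frankl and R\"odl~\cite{EFR} proved that the exponent in (\ref{trivial}) is asymptotically correct, and the structural results of Balogh, Bollob\'as and Simonovits~\cite{BBS} show that a typical $H$-free graph has $(\frac12+o(1))\ex(n,H)$ edges. For bipartite $H$ containing a cycle, it is an open question of Erd\H{o}s whether
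\begin{equation}\label{erdos}
|\Forb(n,H)|=2^{O(\ex(n,H))}.
\end{equation}
Kleitman and Winston~\cite{KW} proved (\ref{erdos}) for $C_4$. After work of Balogh and Samotij~\cite{BS2} on complete bipartite graphs and of Morris and Saxton~\cite{MS} on even cycles, Ferber, McKinley and Samotij~\cite{FMS} proved it whenever $\ex(n,H)=\Theta(n^{\alpha})$. Very recently, Yang~\cite{Y1,Y2} showed that the exponent in (\ref{trivial}) is asymptotically correct for $K_{2,t}$ and $K_{3,3}$. For $C_6$ it is not~\cite{MS}.

This paper is about the number of edges of a typical $H$-free graph. Balogh, Bollob\'as and Simonovits~\cite{BBS} conjectured that for every bipartite graph $H$ containing a cycle there is $c>0$ such that almost all $G\in\Forb(n,H)$ satisfy
\begin{equation}\label{conj}
c\cdot\ex(n,H)\leq e(G)\leq(1-c)\,\ex(n,H).
\end{equation}
For $C_4$, the lower bound is due to F\"uredi~\cite{F} and the upper bound to Balogh and Samotij~\cite{BS1}, who later proved the conjecture for $K_{2,t}$~\cite{BS2}. Morris and Saxton~\cite{MS}, who record the known cases as some complete bipartite graphs and $C_6$, proved the lower bound for every cycle $C_{2\ell}$ with Tur\'an number of order $n^{1+1/\ell}$. Container theorems are well suited to the lower bound, but their usual conclusion does not give the upper bound, since a container may have many times $\ex(n,H)$ edges. Our first result proves the conjecture whenever the Tur\'an number has the order of a power of $n$.

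\begin{thm}\label{main}
Let $H$ be a graph containing a cycle, and suppose that $\ex(n,H)=\Theta(n^{\alpha})$ for some $\alpha$. Then there exists $c=c(H)>0$ such that, for sufficiently large $n$, all but a $2^{-c\cdot\ex(n,H)}$ proportion of the graphs $G\in\Forb(n,H)$ satisfy (\ref{conj}).
\end{thm}

The theorem applies to $C_6$, $C_{10}$ and $K_{s,t}$ with $t>(s-1)!$, $t\geq s\geq2$ (see~\cite{FS}), and to the graphs of~\cite{CJ} which realize all rational exponents in $(1,2)$. The upper bound is the new part. The lower bound can also be obtained from the methods of~\cite{FMS,JL,MS}. We prove slightly more than the upper bound: to almost every $H$-free graph one can add $c\cdot\ex(n,H)$ edges simultaneously without creating $H$.

We do not prove the conjecture for every $H$, as the argument needs some regularity in the growth of $\ex(n,H)$. When the order of $\ex(n,H)$ is unknown, a lower bound supplies this regularity for many $n$. Let $m_2(H)$ be the maximum of $(e(F)-1)/(v(F)-2)$ over subgraphs $F\subseteq H$ with at least two edges.

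\begin{thm}\label{dense}
Let $H$ be a graph containing a cycle, and suppose that $\ex(n,H)\geq n^{\gamma}$ for some $\gamma>2-1/m_2(H)$ and all large $n$. Then the conclusion of Theorem~\ref{main} holds for all $n$ in a set of positive lower logarithmic density.
\end{thm}

This applies to every even cycle, since $\ex(n,C_{2\ell})=\Omega(n^{1+2/(3\ell-2)})$ by~\cite{LUW} and $2-1/m_2(C_{2\ell})=1+1/(2\ell-1)$. It also applies to the cube and to $K_{4,4}$, which contain $C_4$ and $K_{3,3}$ respectively.

A related problem concerns $\ex(G(n,p),C_4)$, the largest number of edges in a $C_4$-free subgraph of the random graph. Babai, Simonovits and Spencer~\cite{BSS} asked for its value at $p=1/2$; see also~\cite{BW}. Since $\ex(n,C_4)=(\frac12+o(1))n^{3/2}$, intersecting $G(n,1/2)$ with a fixed extremal graph leaves $(\frac14+o(1))n^{3/2}$ edges. Balogh and Wagner~\cite{BW} proved the upper bound $0.472n^{3/2}$. We show that the simple construction is asymptotically optimal.

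\begin{thm}\label{random}
For every fixed $p\in[1/2,1]$, with high probability,
\[
\ex(G(n,p),C_4)=\left(\frac p2+o(1)\right)n^{3/2}.
\]
\end{thm}

The range of $p$ cannot be extended much. Following~\cite{MS}, double every vertex of an extremal graph on $\lfloor n/2\rfloor$ vertices, and keep a maximum matching of $G(n,p)$ inside the copy of $K_{2,2}$ that replaces each edge. The result is $C_4$-free, and each matching has expected size $4p-4p^2+4p^3-2p^4$. This exceeds $2^{3/2}p$ for $0<p\leq0.44$, so the formula is false for these $p$.

The upper bounds in Theorems~\ref{main} and~\ref{dense} come from a statement about arbitrary hypergraphs, with no assumption on degrees or codegrees.

\begin{thm}\label{general}
Let $k\geq2$, $C\geq1$, $m>0$ and $c=2^{-9k^2C}$. Suppose that a hypergraph whose edges have between $1$ and $k$ vertices has at most $2^{Cm}$ independent sets. Then at most a $c^{-1}e^{-cm}$ proportion of its independent sets $I$ satisfy $|I|\geq m$ and lie in no independent set of size at least $|I|+cm$.
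\end{thm}

Taking $m$ to be half of the independence number, we see that (\ref{erdos}) implies the upper bound in (\ref{conj}) for every $H$ containing a cycle. In the same way, the enumeration theorem of Morris, Ortega and Ru\'e~\cite[Theorem 1.4]{MOR} implies that almost all subsets of $[n]$ with no $k$-term arithmetic progression are smaller than the largest such set by a constant factor. A disjoint union of equal cliques shows that $c$ must decay exponentially in $C$. The family of all sets of size at most $m$ in a $3m$-element set shows that the bound on the size of the edges is needed.

Balogh and Li~\cite{BL} carried the certificates of Kleitman and Winston over to graphs in which every edge lies in a bounded number of short cycles. They use certificates to count such graphs. We use certificates to reduce a general problem to the situation in which every edge lies in a bounded number of forbidden configurations. For this we keep the negative answers obtained by the algorithm as well as the positive ones. The certificates then \textit{partition} the family, and each class is described exactly by a sparse list of forbidden sets. Hence we can prove Theorem~\ref{general} one class at a time, without estimating the sizes of the classes.

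Several ingredients come from elsewhere. Branching on small sets until the constraints become sparse is the idea of the sparsification lemma of Impagliazzo, Paturi and Zane~\cite{IPZ}, of which a version with disjoint classes appears in~\cite{DHM}. Campos and Samotij~\cite{CS} used such branching, and also the hard-core partition function as a potential, to prove new forms of the hypergraph container theorems of~\cite{BMS,ST}. The vertex sampling in Section~\ref{sec:typical} follows~\cite{FMS}. In Section~\ref{sec:random}, the grouping of vertices of large codegree, the square-root weights and the passage to matchings are ideas of Yang~\cite{Y1,Y2}. What we add there is an inequality for the matching number of a random subgraph, and a short derivation of the required structure from our partition.

We write $[n]=\{1,\ldots,n\}$ and identify a graph or hypergraph on $[n]$ with its edge set. For a graph $G$, the neighborhood and the degree of a vertex $v$ are $N_G(v)$ and $d_G(v)$, the number of neighbors of $v$ in a set $X$ is $d_G(v,X)$, and the size of a largest matching is $\nu(G)$. Finally, $x_+=\max\{x,0\}$.

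\section{Families defined by small forbidden sets}
\subsection{Preliminary results}
\begin{defi}[System, obstruction]
Let $V$ be a finite set and $k\geq2$. A \textit{$k$-system} is a nonempty family $\cA\subseteq2^V$ which is closed under taking subsets, and whose minimal non-members have at most $k$ elements. Let $U(\cA)=\{v:\{v\}\in\cA\}$. An \textit{obstruction} is a minimal non-member with at least two elements, and $\cE(\cA)$ is the set of obstructions.
\end{defi}

The independent sets in Theorem~\ref{general} form a $k$-system. Every obstruction lies in $U(\cA)$, and a subset of $U(\cA)$ belongs to $\cA$ if and only if it contains no obstruction. For $J\in\cA$ and $\lambda>0$, put
\[
\gap_{\cA}(J)=\max\{|J'\setminus J|:J\subseteq J'\in\cA\},\qquad
Z(\cA,\lambda)=\sum_{I\in\cA}\lambda^{|I|}.
\]
Note that $1\leq Z(\cA,\lambda)\leq e^{\lambda|U(\cA)|}$. For $L\in\cA$ with $1\leq|L|\leq k$, let
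\[
\cA/L=\{J\setminus L:L\subseteq J\in\cA\},\qquad \cA-L=\{J\in\cA:L\not\subseteq J\}.
\]
Both are subfamilies of $\cA$, and both are $k$-systems. Indeed, a set is outside $\cA/L$ exactly when it meets $L$ or contains $E\setminus L$ for some minimal non-member $E$ of $\cA$. It is outside $\cA-L$ exactly when it contains $L$ or some such $E$.

\begin{defi}[Stable system]
For $\lambda>0$ and $0<\theta<1$, a $k$-system $\cA$ is \textit{$(\lambda,\theta)$-stable} if $Z(\cA/L,\lambda)\geq\theta Z(\cA,\lambda)$ for all $L\in\cA$ with $1\leq|L|\leq k$.
\end{defi}

We first show that a stable system has few obstructions.

\begin{lemma}\label{sparse}
Let $0<\lambda\leq1$ and let $\cA$ be a $(\lambda,3/4)$-stable $k$-system. Then for every $v\in V$,
\[
\sum_{E\in\cE(\cA),\,v\in E}\lambda^{|E|-1}\leq2^{k^2}.
\]
In particular, $v$ lies in at most $2^{k^2}\lambda^{1-k}$ obstructions.
\end{lemma}
\begin{proof}
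For $1\leq|L|\leq k$, let $w(L)$ be the sum of $\lambda^{|E\setminus L|}$ over all obstructions $E\supseteq L$. We prove $w(L)\leq2^{k(k-|L|)}$ by downward induction on $|L|$. If $|L|=k$ or $L\notin\cA$, then only $E=L$ can contribute, so $w(L)\leq1$.

Let $L\in\cA$ with $1\leq|L|<k$. Choose $J\in\cA$ at random with probability proportional to $\lambda^{|J|}$. As $\cA$ is closed under taking subsets, $\PP(S\subseteq J)\leq\lambda^{|S|}$ for every $S\subseteq V$. If $S\in\cA$ and $1\leq|S|\leq k$, then stability gives
\[
\PP(S\subseteq J)=\lambda^{|S|}\frac{Z(\cA/S,\lambda)}{Z(\cA,\lambda)}\geq\frac34\lambda^{|S|}.
\]
Let $X$ count the obstructions $E\supseteq L$ with $E\setminus L\subseteq J$. Each $E\setminus L$ is a nonempty proper subset of $E$, and so belongs to $\cA$. Hence $\EE X\geq\frac34w(L)$. Sorting the pairs $(E,E')$ according to $L'=E\cap E'$ and using the induction hypothesis, we get
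\[
\EE X^2\leq\sum_{E\supseteq L}\lambda^{|E\setminus L|}\sum_{L\subseteq L'\subseteq E}w(L')
\leq w(L)\left(w(L)+2^k\cdot2^{k(k-|L|-1)}\right).
\]
If $X>0$, then $J\cup L\notin\cA$ and so $J\notin\cA/L$. By stability, $\PP(X>0)\leq1/4$. The inequality $(\EE X)^2\leq\PP(X>0)\,\EE X^2$ now gives
\[
\frac9{16}w(L)^2\leq\frac14w(L)\left(w(L)+2^{k(k-|L|)}\right),
\]
and therefore $w(L)\leq2^{k(k-|L|)}$.
\end{proof}

When there are few obstructions, most large members are far from maximal. The conditioning in the next proof is a standard device in local limit theorems, see for example~\cite{JPSS}.

\begin{lemma}\label{extend}
Let $\Delta\geq1$, $s>0$, and let $\cA$ be a $k$-system in which every element lies in at most $\Delta$ obstructions. If $J$ is a uniformly random member of $\cA$, then
\[
\PP\left(|J|\geq s\ \text{ and }\ \gap_{\cA}(J)<\frac{s}{4k\Delta}\right)\leq k\Delta\exp\left(-\frac{s}{8k\Delta}\right).
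\]
\end{lemma}
\begin{proof}
By greedy coloring, we can split $U(\cA)$ into at most $(k-1)\Delta+1\leq k\Delta$ classes, each meeting every obstruction at most once. For a class $S$, let
\[
M_S=\{v\in S:(J\setminus S)\cup\{v\}\in\cA\}.
\]
Then $J\cap S\subseteq M_S$, and $(J\setminus S)\cup M_S$ contains no obstruction. It follows that $\gap_{\cA}(J)\geq|M_S\setminus J|$, and that, given $J\setminus S$, the set $J\cap S$ is a uniformly random subset of $M_S$.

If $|J|\geq s$, then $|M_S|\geq s/(k\Delta)$ for some class $S$. If also $\gap_{\cA}(J)<s/(4k\Delta)$, then $|M_S\setminus J|<|M_S|/4$ for this class. By Hoeffding's inequality, the last event has conditional probability at most $e^{-|M_S|/8}$ given $J\setminus S$. A union bound over the classes completes the proof.
\end{proof}

\subsection{Certificate lemma}
The following lemma splits any $k$-system into stable ones. The set $T$ is the fingerprint, and $T\cup U(\cA_T)$ plays the role of the container. The system $\cA_T$ records precisely which subsets of the container have fingerprint $T$.

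\begin{lemma}[Certificate lemma]\label{cert}
Let $\cF$ be a $k$-system, $\lambda>0$ and $0<\theta<1$. There exist a family $\cT\subseteq\cF$ and, for every $T\in\cT$, a $k$-system $\cA_T\subseteq\cF$ whose members are disjoint from $T$, such that
\begin{enumerate}[label={\upshape(\roman*)}]
\item the classes $\{T\cup J:J\in\cA_T\}$, $T\in\cT$, partition $\cF$,
\item $|T|\leq k\ln Z(\cF,\lambda)/\ln(1/\theta)$,
\item $\cA_T$ is $(\lambda,\theta)$-stable.
\end{enumerate}
In particular, if $\theta=3/4$, then $|T|\leq4k\ln Z(\cF,\lambda)$.
\end{lemma}
\begin{proof}
Fix an ordering of the subsets of $V$. Given $I\in\cF$, we run the following algorithm.

\medskip
\noindent\textbf{The algorithm.} Set $T_0=\emptyset$ and $\cA_0=\cF$. If $\cA_i$ is $(\lambda,\theta)$-stable, stop and output $(T_i,\cA_i)$. Otherwise, let $L$ be the first member of $\cA_i$ with $1\leq|L|\leq k$ and $Z(\cA_i/L,\lambda)<\theta Z(\cA_i,\lambda)$. Ask whether $L\subseteq I$, and set
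\[
(T_{i+1},\cA_{i+1})=\begin{cases}(T_i\cup L,\ \cA_i/L)&\text{if }L\subseteq I,\\ (T_i,\ \cA_i-L)&\text{if }L\not\subseteq I.\end{cases}
\]

The two possible values of $\cA_{i+1}$ are nonempty and their sizes add up to $|\cA_i|$, so the algorithm stops. The pair $(T_i,\cA_i)$ depends only on the first $i$ answers. We claim that the members of $\cA_i$ are disjoint from $T_i$, and that the inputs which give these $i$ answers are exactly the sets $T_i\cup J$ with $J\in\cA_i$. This holds for $i=0$. If it holds for $i$, then $L\cap T_i=\emptyset$, so $L\subseteq T_i\cup J$ if and only if $L\subseteq J$. The claim for $i+1$ follows from the definitions of $\cA_i/L$ and $\cA_i-L$.

Taking $J=\emptyset$ in the claim, we see that an output $(T,\cA)$ is also the output on the input $T$. Thus $T$ determines all the answers, and it determines $\cA$, which we call $\cA_T$. Let $\cT$ consist of all $T$ that occur. Then (i) follows from the claim, and (iii) is the stopping rule.

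Each positive answer multiplies $Z(\cA_i,\lambda)$ by less than $\theta$, and a negative answer does not increase it. Since $Z(\cA_i,\lambda)\geq1$, there are at most $\ln Z(\cF,\lambda)/\ln(1/\theta)$ positive answers. Each adds at most $k$ elements to $T$, which proves (ii). The last statement holds because $\ln(4/3)>1/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{general}}
Let $\cF$ be the family of independent sets. We apply Lemma~\ref{cert} twice, first to reduce the number of vertices and then to reduce the number of obstructions.

Start with $\lambda=1$ and $\theta=2^{-4kC}$. Since $Z(\cF,1)\leq2^{Cm}$, every fingerprint has $|T|\leq m/4$. By stability, each element of $U(\cA_T)$ lies in at least $\theta|\cA_T|$ members of $\cA_T$. Every member of $\cF$ has at most $Cm$ elements, as all of its subsets are in $\cF$. By double counting,
\[
|U(\cA_T)|\leq2^{4kC}Cm.
\]
Next, apply the lemma to each $\cA_T$ with $\lambda=2^{-8kC}$ and $\theta=3/4$. The new fingerprints $T'$ satisfy
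\[
|T'|\leq4k\lambda|U(\cA_T)|\leq4kC\,2^{-4kC}m\leq m/4.
\]
We have partitioned $\cF$ into classes of the form $\{T\cup T'\cup J:J\in\cA\}$, where $|T\cup T'|\leq m/2$ and $\cA$ is $(\lambda,3/4)$-stable. By Lemma~\ref{sparse}, every element lies in at most $\Delta=2^{k^2+8k(k-1)C}$ obstructions of $\cA$. Since $16k\leq2^{8kC}$, we have $16k\Delta\leq2^{9k^2C}=1/c$.

Fix a class, and suppose that $I=T\cup T'\cup J$ has $|I|\geq m$ and $\gap_{\cF}(I)<cm$. Then $|J|\geq m/2$ and $\gap_{\cA}(J)\leq\gap_{\cF}(I)<m/(8k\Delta)$. By Lemma~\ref{extend} with $s=m/2$, the proportion of such $I$ in the class is at most
\[
k\Delta\exp\left(-\frac{m}{16k\Delta}\right)\leq c^{-1}e^{-cm}.
\]
As the classes partition $\cF$, the same bound holds in $\cF$.\qed

\section{The number of edges of a typical $H$-free graph}\label{sec:typical}
The argument in this section is the same for $r$-uniform hypergraphs ($r$-graphs) as for graphs, so we give it in that generality. Let $r\geq2$ and let $H$ be an $r$-graph with $k\geq2$ edges. Define $\Forb_r(n,H)$ and $\ex_r(n,H)$ as for graphs, and let
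\[
m_r(H)=\max\left\{\frac{e(F)-1}{v(F)-r}:F\subseteq H,\ e(F)\geq2\right\}.
\]
Fix $A\geq1$ and $\beta$ with $r-1/m_r(H)<\beta\leq r$. Since $m_r(H)\geq1/r$, we have $\beta>0$. Call an integer $n\geq r$ \textit{good} if
\begin{equation}\label{good}
\ex_r(m,H)\leq A\left(\frac mn\right)^{\beta}\ex_r(n,H)\quad\text{for all }m\leq n.
\end{equation}
We abbreviate
\[
\cF=\Forb_r(n,H),\qquad N=\ex_r(n,H),\qquad\varepsilon=1-m_r(H)(r-\beta)\in(0,1].
\]
The family $\cF$ is a $k$-system whose ground set consists of the $r$-subsets of $[n]$. The case $m=r$ of (\ref{good}) shows that $N\to\infty$ along good $n$. All constants in this section depend only on $H$, $A$ and $\beta$.

\subsection{The size of the containers}
\begin{lemma}\label{size}
There is a constant $B_1$ such that, for good $n$ and $0<\lambda\leq1$, every $(\lambda,3/4)$-stable $k$-system $\cA\subseteq\cF$ satisfies
\[
|U(\cA)|\leq B_1\lambda^{\varepsilon-1}N.
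\]
\end{lemma}
\begin{proof}
Write $U=U(\cA)$, $D=2^{k^2}$ and $q=(\lambda/(2D))^{m_r(H)}$. Let $\cE'$ be the set of obstructions of $\cA$ which are isomorphic to subgraphs of $H$. A copy of $H$ in $U$ is not a member of $\cA$, so it contains a member of $\cE'$.

Let $W$ contain each vertex of $[n]$ independently with probability $q$. An obstruction $E\in\cE'$ covers at least $r+(|E|-1)/m_r(H)$ vertices, so it lies inside $W$ with probability at most
\[
q^r\left(\frac{\lambda}{2D}\right)^{|E|-1}\leq\frac{q^r\lambda^{|E|-1}}{2D}.
\]
By Lemma~\ref{sparse}, the expected number of members of $\cE'$ inside $W$ is at most $q^r|U|/2$. Deleting an edge of each of them from $U[W]$ leaves an $H$-free $r$-graph on $W$. Therefore
\begin{equation}\label{samplelow}
\EE\,\ex_r(|W|,H)\geq q^r|U|/2.
\end{equation}
On the other hand, $\ex_r(m,H)=0$ for $m<r$, and $m^r\leq r^r\binom mr$ for $m\geq r$. By (\ref{good}) and the concavity of $x^{\beta/r}$,
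\begin{equation}\label{sampleup}
\EE\,\ex_r(|W|,H)\leq\frac{AN}{n^{\beta}}\left(r^r\,\EE\binom{|W|}{r}\right)^{\beta/r}
=\frac{AN}{n^{\beta}}\left(r^rq^r\binom nr\right)^{\beta/r}\leq Ae^rq^{\beta}N.
\end{equation}
Combining (\ref{samplelow}) and (\ref{sampleup}), we get $|U|\leq2Ae^r(2D/\lambda)^{1-\varepsilon}N$. So we may take $B_1=4ADe^r$.
\end{proof}

\subsection{A weighted count}
Comparing two values of $\lambda$ turns Lemma~\ref{size} into a bound on $Z(\cF,\lambda)$. For $\lambda=1$, this is the bound of Ferber, McKinley and Samotij~\cite{FMS}. We need it for small $\lambda$ as well.

\begin{lemma}\label{weighted}
There is a constant $B_2$ such that, for good $n$ and $0<\lambda\leq1$,
\[
\ln Z(\cF,\lambda)\leq B_2\lambda^{\varepsilon}N.
\]
\end{lemma}
\begin{proof}
Write $Z(\lambda)=Z(\cF,\lambda)$, and fix $K>1$ with $1+4k\ln K\leq K^{\varepsilon}/2$. For $0<\lambda\leq1/K$, apply Lemma~\ref{cert} with parameters $\lambda$ and $3/4$. By Lemma~\ref{size},
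\[
Z(K\lambda)=\sum_{T\in\cT}(K\lambda)^{|T|}Z(\cA_T,K\lambda)
\leq K^{4k\ln Z(\lambda)}\exp\left(KB_1\lambda^{\varepsilon}N\right)\sum_{T\in\cT}\lambda^{|T|}.
\]
The last sum is at most $Z(\lambda)$, because $\cT\subseteq\cF$. Hence
\[
\ln Z(K\lambda)\leq(1+4k\ln K)\ln Z(\lambda)+KB_1\lambda^{\varepsilon}N.
\]
In terms of $\varphi(\lambda)=\ln Z(\lambda)/(\lambda^{\varepsilon}N)$, this gives $\varphi(K\lambda)\leq\varphi(\lambda)/2+KB_1$. The supremum $\Phi$ of $\varphi$ on $(0,1]$ is finite, since $\ln Z(\lambda)\leq\lambda\binom nr$ and $\varepsilon\leq1$. Thus $\Phi\leq\Phi/2+KB_1$, and we may take $B_2=2KB_1$.
\end{proof}

\subsection{Proofs of Theorems~\ref{main} and~\ref{dense}}
\begin{thm}\label{goodthm}
There is a constant $c>0$ such that, for sufficiently large good $n$, all but a $2^{-cN}$ proportion of the $r$-graphs $G\in\cF$ satisfy $e(G)\geq cN$ and $\gap_{\cF}(G)\geq cN$. In particular, they satisfy $cN\leq e(G)\leq(1-c)N$.
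\end{thm}
\begin{proof}
Choose $\lambda\in(0,1)$ with $B_2\lambda^{\varepsilon}\leq1/4$, and then $c_1>0$ with $c_1\ln(1/\lambda)\leq1/4$. By Lemma~\ref{weighted}, the number of $G\in\cF$ with at most $c_1N$ edges is at most
\[
\lambda^{-c_1N}Z(\cF,\lambda)\leq e^{N/2}.
\]
Since $|\cF|\geq2^N$, these form at most an $e^{-N/6}$ proportion of $\cF$.

Lemma~\ref{weighted} also gives $|\cF|\leq e^{B_2N}$. So Theorem~\ref{general} applies with $m=c_1N$ and $C=\max\{1,2B_2/c_1\}$. Writing $c_2=2^{-9k^2C}$, we find that the proportion of $G$ with $e(G)\geq c_1N$ and $\gap_{\cF}(G)<c_1c_2N$ is at most $c_2^{-1}e^{-c_1c_2N}$. The first statement follows for sufficiently small $c$. The second holds because $e(G)+\gap_{\cF}(G)\leq N$.
\end{proof}

It remains to find good integers. A graph $F$ with $v(F),e(F)\geq3$ is \textit{strictly $2$-balanced} if $(e(F)-1)/(v(F)-2)$ exceeds the same ratio for every proper subgraph on at least three vertices. We use the following result of Bohman and Keevash.

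\begin{thm}[\cite{BK}]\label{bk}
If $F$ is strictly $2$-balanced, then
\[
\ex(n,F)=\Omega\left(n^{2-\frac{v(F)-2}{e(F)-1}}(\ln n)^{\frac1{e(F)-1}}\right).
\]
\end{thm}

\noindent\textit{Proof of Theorem~\ref{main}.}
As $H$ contains a cycle, $m_2(H)>1$. A minimal subgraph $F$ attaining $m_2(H)$ is therefore strictly $2$-balanced. Since $\ex(n,H)\geq\ex(n,F)$, Theorem~\ref{bk} gives $2-1/m_2(H)<\alpha\leq2$. With $r=2$, $\beta=\alpha$ and a suitable $A$, every $n\geq2$ is good. Now apply Theorem~\ref{goodthm}.\qed

\medskip
\noindent\textit{Proof of Theorem~\ref{dense}.}
Take $r=2$, $A=1$ and $2-1/m_2(H)<\beta<\gamma$. Let $g(n)=\ex(n,H)/n^{\beta}$, and let $R$ be the set of good $n\geq3$. These are the $n\geq3$ for which $g(n)\geq g(m)$ whenever $2\leq m\leq n$. Deleting a vertex of minimum degree from an extremal graph shows that $g(n)\leq\frac n{n-2}g(n-1)$. The running maximum of $g$ changes only at members of $R$, so for large integers $x$,
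\[
x^{\gamma-\beta}\leq\max_{2\leq n\leq x}g(n)\leq g(2)\prod_{n\in R,\,n\leq x}\frac n{n-2}.
\]
Taking logarithms, we obtain $\sum_{n\in R,\,n\leq x}1/n\geq\frac{\gamma-\beta}2\ln x-O(1)$. Thus $R$ has positive lower logarithmic density, and Theorem~\ref{goodthm} applies to all its large members.\qed

\section{$C_4$-free subgraphs of the random graph}\label{sec:random}
For $H=C_4$ the classes of our partition can be described more closely. Up to a negligible number of edges, their members are matchings in an auxiliary graph $F$, and we have a sharp bound on $\sum_z\sqrt{d_F(z)}$. We begin with an estimate for matchings in terms of this sum.

\subsection{Matchings in random subgraphs}
For a graph $F$, let $F_p$ be obtained by keeping each edge independently with probability $p$.

\begin{lemma}\label{matching}
For every graph $F$ and every $p\in[1/2,1]$,
\[
\EE\,\nu(F_p)\leq\frac p2\sum_{z\in V(F)}\sqrt{d_F(z)}.
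\]
\end{lemma}
\begin{proof}
Keeping each edge of $F_p$ with probability $1/(2p)$ shows that $\EE\,\nu(F_p)\leq2p\,\EE\,\nu(F_{1/2})$. So we may assume $p=1/2$. Write $d=d_F$ and $a_z=2^{-d(z)}$.

For a vertex $y$, let $\ell(y)$ be the number of vertices whose only neighbor in $F_{1/2}$ is $y$, and let $h(y)=\EE(\ell(y)-1)_+$. A matching covers at most one of these $\ell(y)$ vertices, and it covers no isolated vertex. Hence $2\,\EE\,\nu(F_{1/2})\leq\sum_y(1-a_y-h(y))$. Give $y$ the charge
\[
f(d(y))-h(y),\qquad\text{where }f(d)=1-2^{-d}-\tfrac12\sqrt d.
\]
It suffices to show that the total charge is at most $0$. We have
\[
f(0)=f(1)=0,\qquad f(2)<0.043,\qquad f(3)<0.009,\qquad f(d)\leq-\tfrac1{16}\ \text{ for }d\geq4.
\]

For $z\in N_F(y)$, the event that $y$ is the only neighbor of $z$ in $F_{1/2}$ has probability $a_z$. These events are increasing in the edges at $y$ and decreasing in all other edges. Since $(\ell-1)_+=\ell-1+\mathbf 1_{\ell=0}$, Harris' inequality gives
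\begin{equation}\label{harris}
h(y)\geq\sum_{z\in S}a_z-1+\prod_{z\in S}(1-a_z)\quad\text{for every }S\subseteq N_F(y).
\end{equation}
The right-hand side is nondecreasing in each $a_z$, and equals $a_za_{z'}$ when $S=\{z,z'\}$.

Call a vertex \textit{big} if its degree in $F$ is at least $4$. We move charge along edges of $F$ by two rules. A vertex $z$ of degree $2$ or $3$ which has a big neighbor sends $a_z/5$ to one big neighbor. A vertex of degree $2$ with no big neighbor sends $0.014$ to each neighbor of degree $3$. We check that no vertex $y$ ends with positive charge. This is clear when $d(y)\leq1$.

Suppose $d(y)=2$, so that $y$ receives nothing. If $y$ has a big neighbor, it sends $0.05>f(2)$. Otherwise, let $j\in\{0,1,2\}$ be its number of neighbors of degree $3$. By (\ref{harris}), $h(y)\geq2^{-4-j}$, and $2^{-4-j}+0.014j>0.043$ in all three cases.

Suppose $d(y)=3$. If $y$ has at least two neighbors of degree $2$, then $h(y)\geq1/16>0.009+3\cdot0.014$. Otherwise, $f(3)$ and the received charge add up to less than $0.023$. If $y$ has a big neighbor, it sends $0.025$. If it has none, then $h(y)\geq\frac38-1+(\frac78)^3>0.04$.

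Finally, suppose that $y$ is big. Let $S$ be the set of vertices which send charge to $y$, and let $x=\sum_{z\in S}a_z$. For $z\in S$ we have $a_z\leq1/4$, so $1-a_z\geq(3/4)^{4a_z}\geq e^{-1.16a_z}$. The tangent to $e^{-t}$ of slope $-0.68$ shows that $e^{-t}\geq0.94-0.68t$ for all $t$. By (\ref{harris}),
\[
h(y)\geq x-1+e^{-1.16x}\geq x/5-0.06.
\]
As $y$ receives $x/5$, its final charge is at most $-\frac1{16}+0.06<0$.
\end{proof}

\subsection{Construction of the auxiliary graph}
\begin{lemma}\label{aux}
Let $M,\Delta\geq1$ be constants. Let $\cA\subseteq\Forb(n,C_4)$ be a $4$-system with $|U(\cA)|\leq Mn^{3/2}$, in which every edge lies in at most $\Delta$ obstructions. Then there is a graph $F$ without isolated vertices, whose edges are identified with distinct edges of $U(\cA)$, such that
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\sum_{z\in V(F)}\sqrt{d_F(z)}\leq(1+o(1))n^{3/2}$,
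\item every $J\in\cA$ contains a matching of $F$ with at least $|J|-o(n^{3/2})$ edges.
\end{enumerate}
The error terms depend only on $n$, $M$ and $\Delta$.
\end{lemma}
\begin{proof}
Let $X$ be the set of vertices of degree more than $\sqrt n\ln n$ in $U(\cA)$, so that $|X|\leq2Mn/\ln n$. Let $G$ be obtained from $U(\cA)$ by deleting the edges that meet $X$. Every $J\in\cA$ is $C_4$-free, so $\sum_v\binom{d_J(v,X)}2\leq\binom{|X|}2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{clean}
|J\setminus G|\leq\sum_vd_J(v,X)\leq n+\sqrt n\,|X|=o(n^{3/2}).
\end{equation}

A \textit{cherry with ends $v,v'$} is a pair of edges $\{uv,uv'\}$ of $G$. It is \textit{allowed} if it belongs to $\cA$, and otherwise it is an obstruction. We claim that at most $2\Delta+1$ allowed cherries have the same ends. Indeed, fix an allowed cherry $\{uv,uv'\}$. Any other allowed cherry $\{wv,wv'\}$ forms a $4$-cycle with it. This cycle contains an obstruction, which must use an edge of each cherry, and which therefore determines $w$. At most $2\Delta$ obstructions contain $uv$ or $uv'$, which proves the claim.

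Let $t=\sqrt n/\ln n$. Call two distinct vertices \textit{twins} if they have at least $t$ common neighbors in $G$, and let $\Gamma$ be the graph of twin pairs. By the claim, for large $n$ at least half of the cherries whose ends are a given twin pair are obstructions. At most $\Delta d_G(v)$ obstructions contain an edge of $G$ at $v$, so
\begin{equation}\label{twins}
\sum_{v'\in N_{\Gamma}(v)}|N_G(v)\cap N_G(v')|\leq2\Delta d_G(v).
\end{equation}
In particular, $\Gamma$ has maximum degree at most $2\Delta\ln^2n$.

Call a $4$-cycle of $G$ \textit{plain} if neither of its diagonals is a twin pair. Every plain cycle contains an obstruction. This obstruction either covers four vertices or is a cherry whose ends are not twins, and in both cases it lies in at most $t$ four-cycles of $G$ when $n$ is large. Hence the number of plain cycles is at most
\begin{equation}\label{plain}
|\cE(\cA)|\,t\leq\Delta Mn^{3/2}t=o(n^2).
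\end{equation}

For $uv\in G$, let $P_u(v)$ be the vertex set of the component of $\Gamma[N_G(u)]$ containing $v$. The vertices of $F$ are the pairs $(u,P)$, where $P$ is the vertex set of a component of $\Gamma[N_G(u)]$. Each edge $uv\in G$ becomes an edge of $F$ joining $(u,P_u(v))$ to $(v,P_v(u))$. Then $F$ is a simple graph, and the vertex $(u,P)$ has degree $|P|$.

To prove (i), let $x_{uv}=|P_u(v)|^{-1/2}$ if $uv\in G$, and $x_{uv}=0$ otherwise. Put $\sigma(u,w)=\sum_vx_{uv}x_{wv}$. With sums taken over ordered pairs, the Cauchy--Schwarz inequality gives
\begin{equation}\label{kst}
\Bigl(\sum_{z\in V(F)}\sqrt{d_F(z)}\Bigr)^2=\Bigl(\sum_v\sum_ux_{uv}\Bigr)^2\leq n\sum_{u,w}\sigma(u,w).
\end{equation}
By (\ref{twins}), the pairs in which $u$ and $w$ are equal or twins contribute $O(n^{3/2})$ to the last sum. Consider any other pair with a common neighbor $v_0$. Let $Q$ consist of $v_0$ and its twins in $N_G(u)\cap N_G(w)$. Then $Q\subseteq P_u(v_0)\cap P_w(v_0)$, so each vertex of $Q$ contributes at most $1/|Q|$ to $\sigma(u,w)$. Every other common neighbor $v$ contributes at most $1$ and gives a plain cycle $uv_0wv$. Thus $\sigma(u,w)$ is at most one more than the number of plain cycles with diagonal $uw$. By (\ref{plain}), $\sum_{u,w}\sigma(u,w)\leq n^2+o(n^2)$, and (i) follows from (\ref{kst}).

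To prove (ii), let $J\in\cA$ and $L=\lceil\ln\ln n\rceil$. At most $n(2\Delta\ln^2n+1)^{2L}=n^{1+o(1)}$ pairs of vertices are at distance at most $2L$ in $\Gamma$, and each pair is the pair of ends of at most one cherry in $J\cap G$. Delete the edges of these cherries from $J\cap G$, and call the result $J'$. Suppose that a vertex $(u,P)$ of $F$ meets $j\geq2$ edges $uv_1,\ldots,uv_j$ of $J'$. In the connected graph $\Gamma[P]$, the vertices $v_i$ are at pairwise distance more than $2L$. The balls of radius $L$ around them are disjoint and have more than $L$ vertices each, so $j\leq|P|/L$. We can therefore turn $J'$ into a matching of $F$ by deleting at most $2e(G)/L=o(n^{3/2})$ further edges. Together with (\ref{clean}), this proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{random}}
Recall that $\ex(n,C_4)=(\frac12+o(1))n^{3/2}$, see~\cite{FS}. Intersecting $G(n,p)$ with a fixed extremal graph gives the lower bound.

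For the upper bound, fix $\delta>0$ and let $\cF=\Forb(n,C_4)$. Since $m_2(C_4)=3/2$, Section~\ref{sec:typical} applies with $k=4$, $\beta=3/2$ and $\varepsilon=1/4$, and every $n\geq2$ is good for a suitable $A$. Apply Lemma~\ref{cert} with $\theta=3/4$ and a constant $\lambda\in(0,1)$. Every fingerprint has at most $s=16\ln Z(\cF,\lambda)$ edges, and
\[
|\cT|\lambda^s\leq\sum_{T\in\cT}\lambda^{|T|}\leq Z(\cF,\lambda).
\]
By Lemma~\ref{weighted}, $\ln Z(\cF,\lambda)\leq B_2\lambda^{1/4}n^{3/2}$ for large $n$. As $\lambda^{1/4}\ln(1/\lambda)\to0$ when $\lambda\to0$, we can choose $\lambda=\lambda(\delta)$ so that
\begin{equation}\label{few}
s\leq\delta n^{3/2}\qquad\text{and}\qquad|\cT|\leq\exp\left(\delta^2n^{3/2}/2\right).
\end{equation}

By Lemmas~\ref{sparse} and~\ref{size}, each $\cA_T$ satisfies the hypotheses of Lemma~\ref{aux}, with $M$ and $\Delta$ depending only on $\lambda$. Let $F_T$ be the resulting graph, and let $\nu_T$ be the size of a largest matching of $F_T$ whose edges all belong to $G(n,p)$. Lemmas~\ref{matching} and~\ref{aux}(i) give
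\[
\EE\,\nu_T\leq\left(\frac p2+o(1)\right)n^{3/2},
\]
uniformly in $T$. Moreover, $F_T$ has no isolated vertices, so it has at most $2n^{3/2}$ vertices by Lemma~\ref{aux}(i). Assign each edge of $F_T$ to one of its endpoints. Changing the status of all edges assigned to one vertex changes $\nu_T$ by at most $1$. By McDiarmid's bounded differences inequality,
\[
\PP\left(\nu_T>\EE\,\nu_T+\delta n^{3/2}\right)\leq\exp\left(-\delta^2n^{3/2}\right).
\]
By (\ref{few}), with high probability none of these events occurs. In that case, write any $C_4$-free subgraph of $G(n,p)$ as $T\cup J$ with $T\in\cT$ and $J\in\cA_T$. By Lemma~\ref{aux}(ii), its number of edges is at most
\[
|T|+\nu_T+o(n^{3/2})\leq\left(\frac p2+2\delta+o(1)\right)n^{3/2}.
\]
Since $\delta>0$ was arbitrary, the theorem follows.\qed

\end{document}
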